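\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[On partitions under a convex ceiling]{On partitions under a convex ceiling with fixed numbers of odd-indexed and even-indexed odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study partitions in which every line through two consecutive parts stays under a given convex ceiling. For every ceiling we find the generating function with Boulet's four-parameter weights, as an explicit sum of non-negative terms. Its two-parameter specialization counts the subgroups of an arbitrary finite abelian $p$-group. Ceilings of slope one give formulas of Berkovich--Uncu, Ishikawa--Zeng and Berkovich--Warnaar. Infinitely steep ceilings give the lecture hall theorem and its refinement by odd parts. In between, we obtain the generating function for lecture hall partitions in any box. We also prove product formulas that contain both the Berkovich--Uncu theorem and the lecture hall theorem.
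\end{abstract}

\maketitle

\section{Introduction and Notation}\label{sec1}

We write a partition as $\pi=(\lambda_1,\lambda_2,\dots)$, where $\lambda_1\geq\lambda_2\geq\cdots$ and $\lambda_r=0$ beyond the last part. Let $i(\pi)$ be the number of odd entries among $\lambda_1,\lambda_3,\dots$, and let $j(\pi)$ be the number of odd entries among $\lambda_2,\lambda_4,\dots$. We also put
\[
|\pi|=\lambda_1+\lambda_2+\cdots,\qquad \gamma(\pi)=\lambda_1-\lambda_2+\lambda_3-\cdots,\qquad e(\pi)=\lambda_2+\lambda_4+\cdots.
\]
The $r$-th \emph{sight line} of $\pi$ passes through $(r,\lambda_r)$ and $(r+1,\lambda_{r+1})$:
\[
\ell_r(m):=\lambda_r-(m-r)(\lambda_r-\lambda_{r+1}),\qquad m\geq r.
\]
For $N\geq0$, the $N$-th \emph{shadow} of $\pi$ is
\[
h_N(\pi):=\max_{1\leq r\leq N+1}\ell_r(N+1).
\]
Thus $h_0(\pi)$ is the largest part, and for large $N$ the number $h_N(\pi)$ is the largest repeated part, or $0$ if there is none. Moreover, $h_N(\pi)=0$ exactly when $\pi$ is a \emph{lecture hall partition} of length $N$ \cite{BME}, that is, when $\lambda_{N+1}=0$ and
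\[
\frac{\lambda_1}{N}\geq\frac{\lambda_2}{N-1}\geq\dots\geq\frac{\lambda_N}{1}.
\]

In this paper we determine the joint distribution of $|\pi|$, $\gamma(\pi)$, $i(\pi)$, $j(\pi)$ and all the shadows. For a partition $\mu$, let $L_\mu$ be the set of partitions $\pi$ such that
\[
h_N(\pi)\leq\mu_{N+1}+\mu_{N+2}+\cdots\qquad\text{for all }N\geq0.
\]
In words, the sight lines stay under a convex ceiling that descends to the floor by steps $\mu_1,\mu_2,\dots$. A repeated part has a horizontal sight line, so members of $L_\mu$ have distinct parts. For $\mu=(1^N)$, the set $L_\mu$ consists of all partitions into distinct parts $\leq N$, since their non-zero sight lines descend by at least one at each step. Our first result concerns the alternating sum.

\begin{theorem}\label{thmGroup}
Let $\mu$ be a partition, $k$ a non-negative integer and $p$ a prime. Then
\[
\sum_{\substack{\pi\in L_\mu\\ \gamma(\pi)=k}}p^{e(\pi)}
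\]
is the number of subgroups of order $p^k$ in $\mathbb Z/p^{\mu_1}\oplus\mathbb Z/p^{\mu_2}\oplus\cdots$.
\end{theorem}

\noindent Table~\ref{tab1} shows the case $\mu=(2,2,1)$.

\begin{table}[htb]
\caption{The set $L_{(2,2,1)}$ and Theorem~\ref{thmGroup}}\label{tab1}
\begin{tabular}{cll}
$k$ & Partitions & Subgroups\\ \hline
$0$ & $\emptyset$ & $1$\\
$1$ & $(1),\ (2,1),\ (3,2)$ & $1+p+p^2$\\
$2$ & $(2),\ (3,1),\ (4,2),\ (3,2,1),\ (5,3)$ & $1+p+2p^2+p^3$\\
$3$ & $(3),\ (4,1),\ (5,2),\ (4,2,1),\ (5,3,1)$ & $1+p+2p^2+p^3$\\
$4$ & $(4),\ (5,1),\ (5,2,1)$ & $1+p+p^2$\\
$5$ & $(5)$ & $1$
\end{tabular}
\end{table}

The main result, Theorem~\ref{thmMain}, is an explicit formula that also keeps track of $i(\pi)$ and $j(\pi)$, for every $\mu$. One of its consequences is the following partition identity.

\begin{theorem}\label{thmPod}
Let $N,i,j,m,n$ be non-negative integers. Among the partitions of $n$ with no repeated odd part, the following two classes have the same size:
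\begin{enumerate}
\item those with $i$ odd-indexed odd parts, $j$ even-indexed odd parts, and $\lceil h_N/2\rceil=m$;
\item those with $i$ parts congruent to $1$ and $j$ parts congruent to $3$ modulo $4$, and exactly $m$ parts outside $\{1,3,\dots,2N-1\}\cup\{2,6,\dots,4N-2\}$.
\end{enumerate}
\end{theorem}

\noindent An example is given in Table~\ref{tab2}.

\begin{table}[htb]
\caption{Theorem~\ref{thmPod} for $N=2$, $i=j=1$ and $n=10$}\label{tab2}
\begin{tabular}{cll}
$m$ & Class (1) & Class (2)\\ \hline
$0$ & $(9,1),\ (7,3)$ & $(6,3,1),\ (3,2,2,2,1)$\\
$1$ & $(6,3,1),\ (5,3,2),\ (5,2,2,1)$ & $(7,2,1),\ (5,3,2),\ (4,3,2,1)$
\end{tabular}
\end{table}

Take $m=0$, let $N\to\infty$, and apply Euler's theorem to the even parts in class (2). The result is the theorem of Berkovich and Uncu \cite[Theorem 1.1]{BU}, which contains the new little G\"ollnitz identities of Savage and Sills \cite{SS}; see also \cite{CGJL,FZ,MOVZ}. The case $m=0$ with $N$ finite was recently proved by Wang and Zhang \cite[Theorem 1.8]{WZ}, who in addition follow the alternating sum and the number of parts.

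Thus the generating function with all four statistics was known at two extremes. One is $\mu=(1^N)$, treated in \cite{BU,IZ}. The other is the limit of $\mu=(s^N)$ as $s\to\infty$, treated in \cite{WZ}. Lecture hall partitions with bounded largest part lie in between. They were counted by Corteel, Lee and Savage \cite{CLS}. For bounds divisible by $N$, a $q$-analogue with other statistics is given in \cite{CLoS}; see also the survey \cite{Savage}.

We use the standard notation $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$ and $(x,y;q)_n=(x;q)_n(y;q)_n$. For integers with $n_1+\dots+n_k=n$, we put
\[
\qb{n}{n_1,\dots,n_k}{q}:=\frac{(q;q)_n}{(q;q)_{n_1}\cdots(q;q)_{n_k}},\qquad \qb{n}{k}{q}:=\qb{n}{k,\ n-k}{q},
\]
with the value $0$ if a lower entry is negative. We write $\bar n\in\{0,1\}$ for the residue of $n$ modulo $2$, and $\mu'$ for the conjugate of $\mu$. For a finite sequence $u$, we write $|u|$ for its sum and $u^-$ for $u$ without its first entry.

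The Boulet--Stanley weight \cite{Boulet} of a partition is
\[
\omega_\pi:=\prod_{k\geq1}a^{\lceil\lambda_{2k-1}/2\rceil}b^{\lfloor\lambda_{2k-1}/2\rfloor}c^{\lceil\lambda_{2k}/2\rceil}d^{\lfloor\lambda_{2k}/2\rfloor}.
\]
Throughout, $(a,b,c,d)=(tx,\ x/t,\ zp/x,\ p/(zx))$, so that
\[
\omega_\pi=t^{i(\pi)}z^{j(\pi)}x^{\gamma(\pi)}p^{e(\pi)},\qquad ab=x^2,\qquad Q:=abcd=p^2.
\]
The choice $(x,p)=(q,q^2)$ gives $t^{i(\pi)}z^{j(\pi)}q^{|\pi|}$. We define
\[
\Psi_\mu:=\sum_{\pi\in L_\mu}\omega_\pi,\qquad \rho_{2k+1}:=aQ^k=txp^{2k},\qquad \rho_{2k+2}:=abcQ^k=zxp^{2k+1}.
\]
Finally, $\sigma$ denotes the substitution $(x,t,z)\mapsto(px,z,t)$. Note that $\sigma\rho_r=\rho_{r+1}$.

In Section~\ref{sec2} we derive a recurrence relation. In Section~\ref{sec3} we prove Theorem~\ref{thmGroup} and treat lecture hall partitions in a box. Section~\ref{sec4} contains the formula for $\Psi_\mu$, and Section~\ref{sec5} some of its special cases. In Section~\ref{sec6} we allow repeated parts and prove Theorem~\ref{thmPod}. We close with some open questions.

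\section{Generating functions and recurrence relations}\label{sec2}

We work with a slightly larger family. Let $h\geq0$ be an integer, let $R$ be a set of positive integers, and put
\[
g_m:=h+\mu_m+\mu_{m+1}+\cdots\qquad(m\geq1).
\]
Let $L^R_{\mu,h}$ be the set of partitions in which only members of $R$ may be repeated and $\ell_r(m)\leq g_m$ whenever $1\leq r\leq m$. Let $F^R_{\mu,h}$ be the sum of $\omega_\pi$ over this set. Since $0\leq\gamma(\pi)\leq g_1$, this sum lies in $\mathbb Z[t,z,x][[p]]$. For $h=0$ the set $R$ plays no role, and $F^R_{\mu,0}=\Psi_\mu$.

Put $\phi_n:=1+tx$ for even $n$, and $\phi_n:=t+x$ for odd $n$.

\begin{theorem}\label{thmRec}
Let $\mu$ be non-empty, and let $f(x):=\sigma F^R_{\mu^-,h}$. Then
\begin{equation}\label{rec}
(1-x^2)F^R_{\mu,h}=\phi_0\,f(x)-x^{g_1+1}\phi_{g_1+1}\,f(1/x).
\end{equation}
\end{theorem}

Bousquet-M\'elou and Eriksson \cite{BME} proved the lecture hall theorem by reflecting every second part in the interval that its neighbours allow. We use their idea. The reflection does not preserve the parities of the parts, but the next lemma shows that the error is a factor that telescopes. Let
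\[
I(A,B;x):=\sum_{A\leq n\leq B}t^{\bar n}x^n.
\]

\begin{lemma}\label{lemInt}
For all integers $A$ and $B$,
\begin{align}
\label{int1}(1-x^2)I(A,B;x)&=x^A\phi_A-x^{B+1}\phi_{B+1}\qquad\text{if }A\leq B,\\
\label{int2}\phi_B\,I(A,B;x)&=\phi_A\,x^{A+B}I(A,B;1/x).
\end{align}
\end{lemma}

\begin{proof}
Summing $(1-x^2)t^{\bar n}x^n=x^n\phi_n-x^{n+1}\phi_{n+1}$ gives \eqref{int1}. Both sides of \eqref{int2} vanish if $A>B$, so let $A\leq B$. If $A+B$ is even, then $\phi_A=\phi_B$ and $n\mapsto A+B-n$ preserves parity. If $A+B$ is odd, put $S=1+x^2+\dots+x^{B-A-1}$ and group the terms in pairs. This gives $I(A,B;x)=x^A\phi_AS$ and $x^{A+B}I(A,B;1/x)=x^A\phi_BS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRec}]
For $r\geq1$ and $v\geq0$, let $\delta_r(v)$ be the least integer $\delta\geq0$ such that
\[
v-(m-r)\delta\leq g_m\ \text{ for all }m>r,\qquad\text{and}\qquad \delta\geq1\ \text{ if }v\notin R\cup\{0\}.
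\]
The value $\delta=v$ qualifies, and so does every integer larger than one that qualifies. In particular $\delta_r(0)=0$.

An eventually zero sequence of non-negative integers lies in $L^R_{\mu,h}$ if and only if $\lambda_1\leq g_1$ and, for all $r\geq1$,
\begin{equation}\label{C1}
\lambda_r-\lambda_{r+1}\geq\delta_r(\lambda_r).
\end{equation}
Here the condition $\ell_r(r)\leq g_r$ for $r\geq2$ is covered by $\ell_r(r)=\ell_{r-1}(r)$. We also have $\ell_r(m)=\lambda_{r+1}-(m-r-1)(\lambda_r-\lambda_{r+1})$. Hence \eqref{C1} is equivalent to
\begin{equation}\label{C2}
\lambda_{r+1}\leq g_{r+1}\qquad\text{and}\qquad\lambda_r-\lambda_{r+1}\geq\delta_{r+1}(\lambda_{r+1}).
\end{equation}

Fix the even-indexed entries $v_k=\lambda_{2k}\leq g_{2k}$, with sum $e$, and put
\[
A_k:=v_k+\delta_{2k}(v_k),\qquad B_k:=v_k-\delta_{2k}(v_k).
\]
We use \eqref{C1} for even $r$ and \eqref{C2} for odd $r$. The conditions on the remaining entries become
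\[
A_1\leq\lambda_1\leq g_1,\qquad A_{k+1}\leq\lambda_{2k+1}\leq B_k\quad(k\geq1).
\]
The second group of conditions says exactly that $\pi^-=(\lambda_2,\lambda_3,\dots)$ lies in $L^R_{\mu^-,h}$. Define
\[
J_v(x):=(p/x)^e\prod_{k\geq1}z^{\bar v_k}I(A_{k+1},B_k;x).
\]
Almost all factors here equal $1$. Since $\sigma\omega_{\pi^-}=(px)^e\prod_{k\geq1}z^{\bar v_k}t^{\bar\lambda_{2k+1}}x^{-\lambda_{2k+1}}$, we get
\begin{equation}\label{sums}
F^R_{\mu,h}=\sum_vI(A_1,g_1;x)J_v(x),\qquad f(x)=\sum_vJ_v(1/x).
\end{equation}
Only finitely many $v$ contribute to each power of $p$.

Now $A_k+B_k=2v_k$, so $\phi_{A_k}=\phi_{B_k}$. Also $A_k=B_k=0$ for large $k$. Applying \eqref{int2} to every factor of $J_v$ therefore gives
\[
\prod_{k\geq1}I(A_{k+1},B_k;x)=\frac{\phi_0}{\phi_{A_1}}\,x^{2e-A_1}\prod_{k\geq1}I(A_{k+1},B_k;1/x),
\]
that is,
\begin{equation}\label{tele}
x^{A_1}\phi_{A_1}J_v(x)=\phi_0J_v(1/x).
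\end{equation}
Finally, $\mu_1\geq1$, and $v_1-(m-2)\mu_1\leq g_2-(m-2)\mu_1\leq g_m$ for $m>2$. Hence $\delta_2(v_1)\leq\mu_1$, and so $A_1\leq g_1$. We may therefore expand $I(A_1,g_1;x)$ in \eqref{sums} by \eqref{int1}. Together with \eqref{tele}, this proves \eqref{rec}.
\end{proof}

\section{Partitions with fixed value of the alternating sum}\label{sec3}

Until Section~\ref{sec6} we take $h=0$. For every finite sequence $u$ of integers, define a Laurent polynomial $H_u(x,p)$ by $H_\emptyset=1$ and
\begin{equation}\label{Hdef}
H_u(x,p):=\frac{H_{u^-}(px,p)-x^{|u|+1}H_{u^-}(p/x,p)}{1-x}.
\end{equation}
It follows at once that $H_u(x,p)=x^{|u|}H_u(1/x,p)$. Applying this to $u^-$, we get
\begin{equation}\label{Hshift}
H_u(x,p)=\frac{H_{u^-}(px,p)-p^{|u^-|}x^{u_1+1}H_{u^-}(x/p,p)}{1-x}.
\end{equation}
Up to normalization, this is Jing's Hall--Littlewood creation operator \cite{Jing} in two variables.

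For $t=z=1$ we have $\phi_n=1+x$, and \eqref{rec} becomes \eqref{Hdef}. Thus, for every partition $\mu$,
\begin{equation}\label{Hgf}
\sum_{\pi\in L_\mu}x^{\gamma(\pi)}p^{e(\pi)}=H_\mu(x,p).
\end{equation}
In particular, \eqref{Hshift} with $p=1$ shows that $L_\mu$ has $\prod_r(\mu_r+1)$ elements.

The connection between Hall--Littlewood polynomials and subgroups is classical \cite{Butler,Macdonald}. We give a direct proof of the case that we need.

\begin{proof}[Proof of Theorem~\ref{thmGroup}]
For a finite abelian $p$-group $G$, put
\[
Z_G(x):=\sum_{K\leq G}x^{\log_p[G:K]}=\sum_{K\leq G}x^{\log_p|K|}.
\]
The two sums agree by duality. By \eqref{Hgf}, it suffices to show that these polynomials satisfy \eqref{Hdef}.

Let $G=\langle\theta\rangle\oplus G_1$, where $\theta$ has order $p^{\mu_1}$ and $G_1$ has type $\mu^-$. A subgroup $K$ is determined by three data: the subgroup $K_1=K\cap G_1$, its projection $\langle p^k\theta\rangle$ with $0\leq k\leq\mu_1$, and the coset $\xi\in G_1/K_1$ for which $p^k\theta+\xi\subseteq K$. If $\xi$ has order $p^o$, the only constraint is $k+o\leq\mu_1$. Also $[G:K]=p^k[G_1:K_1]$. Since $o\leq\mu_2\leq\mu_1$, summing over $k$ gives
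\[
(1-x)Z_G(x)=\sum_{K_1,\,\xi}x^{\log_p[G_1:K_1]}\bigl(1-x^{\mu_1+1-o}\bigr).
\]
The first term contributes $Z_{G_1}(px)$.

For the second term, define $K_2\leq G_1$ by $K_2/K_1=\langle\xi\rangle$. The pairs $(K_1,\xi)$ with a given $K_2$ correspond bijectively to the characters of $K_2$: take the character with kernel $K_1$ that sends $\xi$ to a fixed primitive $p^o$-th root of unity. There are $|K_2|$ characters. So the second term contributes
\[
-x^{\mu_1+1}\sum_{K_2\leq G_1}|K_2|\,x^{\log_p[G_1:K_2]}=-x^{|\mu|+1}Z_{G_1}(p/x).\qedhere
\]
\end{proof}

Birkhoff's formula \cite{Birkhoff,Butler} states that the product below is the number of subgroups of type $\kappa$ in an abelian $p$-group of type $\mu$. As there are infinitely many primes, we obtain the polynomial identity
\begin{equation}\label{Birk}
H_\mu(x,p)=\sum_{\kappa\subseteq\mu}x^{|\kappa|}\prod_{s\geq1}p^{\kappa'_{s+1}(\mu'_s-\kappa'_s)}\qb{\mu'_s-\kappa'_{s+1}}{\kappa'_s-\kappa'_{s+1}}{p}.
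\end{equation}
For $\mu=(1^N)$ this is the Rogers--Szeg\H{o} polynomial $\sum_k\qb{N}{k}{p}x^k$, and \eqref{Hgf} is then a result of \cite[Section 5]{BU}. In general, the coefficients of $H_\mu$ are, up to normalization, the $q$-supernomial coefficients of Schilling and Warnaar \cite{SW}.

The next statement shows that our formulas cover lecture hall partitions with any bound on the largest part.

\begin{proposition}\label{propBox}
Let $M=sN+k$ with $s\geq0$ and $0\leq k<N$, and let $\mu=((s+1)^k,s^{N-k})$, with zeros omitted. Then $L_\mu$ is the set of lecture hall partitions of length $N$ with largest part at most $M$.
\end{proposition}

\begin{proof}
One inclusion holds because $g_1=M$ and $g_{N+1}=0$. Conversely, let $h_N(\pi)=0$ and $\lambda_1\leq M$. All sight lines are non-positive at $m\geq N+1$.

Suppose that $r\leq N$ and $\lambda_r\leq g_r$, and let $r\leq m\leq N+1$. If $\lambda_r-\lambda_{r+1}\geq s+1$, then $\ell_r(m)\leq g_r-(m-r)(s+1)\leq g_m$. Otherwise $\lambda_r-\lambda_{r+1}\leq s$, and $\ell_r(N+1)\leq0$ gives $\ell_r(m)\leq(N+1-m)s\leq g_m$. The case $m=r+1$ shows that $\lambda_{r+1}\leq g_{r+1}$, so induction on $r$ completes the proof.
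\end{proof}

Lecture hall polytopes were recently related to Lakshmibai--Seshadri paths in \cite{CCFL}. For rectangular $\mu$, one may expect that \eqref{Hgf} can also be reached from there, through the Demazure characters of $\widehat{\mathfrak{sl}}_2$ \cite{FMO}. We do not use this theory.

\section{Partitions with Boulet--Stanley weights}\label{sec4}

Fix $\mu=(\mu_1,\dots,\mu_n)$. For $s\geq0$, let $N_s$ be the number of parts of $\mu$ that exceed $s$, increased by one if the sum of the remaining parts is odd. Put
\[
\alpha_s:=\lceil N_s/2\rceil,\qquad\beta_s:=\lfloor N_s/2\rfloor.
\]
For odd $s$, the difference $N_{s-1}-N_s$ is even, and we denote it by $2M_s$.

We sum over non-negative integers $i_s,j_s$ for $1\leq s\leq\mu_1$, and over $k_s$ for the odd $s$ in this range, subject to $k_1=0$. For odd $s$, let $l_s:=M_s-i_s-j_s+k_s$. Define
\[
W_s:=\begin{cases}
\displaystyle\qb{\alpha_{s-1}-\alpha_s}{i_s}{Q}\qb{\beta_{s-1}-\beta_s}{j_s}{Q}&\text{if $s$ is even},\\[3ex]
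\displaystyle Q^{k_sl_s}\qb{M_s}{i_s-k_s,\ j_s-k_s,\ k_s,\ l_s}{Q}&\text{if $s$ is odd}.
\end{cases}
\]
When no $W_s$ vanishes, we form a partition $\nu$ as follows.
\begin{enumerate}
\item Replace every part $s$ of $\mu$ by $\lfloor s/2\rfloor$.
\item For even $s$, lower $i_s+j_s$ of the entries that came from $s$ by one.
\item For odd $s$, lower $k_s$ of the entries that came from $s$ by one, and raise $l_s$ others of them by one.
\item Sort the entries and omit the zeros.
\end{enumerate}

\begin{theorem}\label{thmMain}
For every partition $\mu$,
\begin{equation}\label{main}
\Psi_\mu=(1+a)^{\overline{|\mu|}}\sum_{(i_s),(j_s),(k_s)}H_\nu(ab,Q)\prod_{s=1}^{\mu_1}a^{i_s}(abc)^{j_s}Q^{\binom{i_s}2+\binom{j_s}2+\alpha_si_s+\beta_sj_s}\,W_s,
\end{equation}
where $H_\nu$ is given by \eqref{Birk}.
\end{theorem}

Apart from the first factor, a term of \eqref{main} has degree $\sum i_s$ in $t$ and degree $\sum j_s$ in $z$. So the generating function for fixed $i(\pi)$ and $j(\pi)$ can be read off directly.

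The proof needs three lemmas. The first solves the recurrence in terms of sequences that need not be partitions.

\begin{lemma}\label{lemExp}
For $\epsilon\in\{0,1\}^n$, put $\epsilon_{n+1}=0$ and define $u=u(\epsilon)$ by
\[
u_r:=\left\lfloor\frac{g_r-\epsilon_r}2\right\rfloor-\left\lfloor\frac{g_{r+1}+\epsilon_{r+1}}2\right\rfloor\qquad(1\leq r\leq n).
\]
Then
\begin{equation}\label{expand}
\Psi_\mu=\sum_{\epsilon\in\{0,1\}^n}\rho_1^{\epsilon_1}\cdots\rho_n^{\epsilon_n}\,H_{u(\epsilon)}(x^2,Q).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. By the hypothesis, $f=\sigma\Psi_{\mu^-}$ is the sum of the terms $\rho_2^{\epsilon_2}\cdots\rho_n^{\epsilon_n}H_{u^-}(Qx^2,Q)$. The monomial in front has degree $k=\epsilon_2+\dots+\epsilon_n$ in $x$. For either parity of $g_1$,
\[
\phi_0=\sum_{\epsilon_1=0}^1\rho_1^{\epsilon_1},\qquad x^{g_1+1}\phi_{g_1+1}=\sum_{\epsilon_1=0}^1\rho_1^{\epsilon_1}x^{2\lfloor(g_1-\epsilon_1)/2\rfloor+2}.
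\]
Also $|u|=\lfloor(g_1-\epsilon_1)/2\rfloor-k$, by telescoping. Hence \eqref{rec} gives
\[
\Psi_\mu=\sum_\epsilon\rho_1^{\epsilon_1}\cdots\rho_n^{\epsilon_n}\,\frac{H_{u^-}(Qx^2,Q)-x^{2|u|+2}H_{u^-}(Q/x^2,Q)}{1-x^2}.
\]
By \eqref{Hdef}, this is \eqref{expand}.
\end{proof}

The second lemma consists of two cases of the known straightening rule for Hall--Littlewood functions; compare \cite{Jing} and \cite[III.2, Example 2]{Macdonald}.

\begin{lemma}\label{lemStr}
Let $v$ be an integer, and let the entries indicated by dots be the same in all terms. The polynomials $H_u=H_u(x,p)$ satisfy
\begin{align}
\label{str1}H_{(\dots,v,v+1,\dots)}&=H_{(\dots,v+1,v,\dots)},\\
\label{str2}H_{(\dots,v-1,v+1,\dots)}&=pH_{(\dots,v+1,v-1,\dots)}+(1-p)H_{(\dots,v,v,\dots)}.
\end{align}
A last entry $0$ may be omitted from $u$, and $H_u=0$ if the last entry is $-1$.
\end{lemma}

\begin{proof}
The step \eqref{Hdef} is linear in $H_{u^-}$, and otherwise depends only on $|u|$. So the last sentence follows from $H_{(0)}=1$ and $H_{(-1)}=0$. For the same reason, we may assume that the two displayed entries come first.

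Let $w$ be the rest of the sequence. Applying \eqref{Hshift} twice gives
\[
(1-x)H_{(k,m,w)}=\frac{H_w(p^2x,p)}{1-px}+\frac{p^{2|w|}x^{k+m+2}H_w(x/p^2,p)}{p-x}-\frac{p^{|w|}H_w(x,p)\,E_{k,m}}{(1-px)(p-x)},
\]
where $E_{k,m}=p^{m+1}(px^{m+1}-x^{m+2}+x^{k+1}-px^{k+2})$. The first two terms depend on $k$ and $m$ only through $k+m$. It remains to observe that
\begin{gather*}
E_{v,v+1}=E_{v+1,v}=p^{v+2}x^{v+1}(1-x^2),\\
E_{v-1,v+1}=pE_{v+1,v-1}+(1-p)E_{v,v}=p^{v+2}x^v(1-px+px^2-x^3).\qedhere
\end{gather*}
\end{proof}

The rule \eqref{str2} introduces signs. The third lemma shows that they cancel in our situation.

\begin{lemma}\label{lemOrd}
Suppose that $Z$ commutes with $U$ and $D$, and that $DU=QUD+(1-Q)Z^2$. Then, for scalars $\xi$ and $\eta$, and with the factors ordered from left to right,
\begin{multline*}
\prod_{r=0}^{M-1}\bigl(U+(\xi+\eta)Q^rZ+\xi\eta Q^{2r}D\bigr)\\
=\sum_{i,j,k}\xi^i\eta^jQ^{\binom i2+\binom j2+kl}\qb{M}{i-k,\ j-k,\ k,\ l}{Q}U^lZ^{i+j-2k}D^k,
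\end{multline*}
where $l=M-i-j+k$.
\end{lemma}

\begin{proof}
The case $M=0$ is trivial. For $M\geq1$, take the formula for $M-1$ with $(\xi,\eta)$ replaced by $(Q\xi,Q\eta)$. Multiply it on the left by $U+\xi Z+\eta Z+\xi\eta D$, and use
\[
DU^m=Q^mU^mD+(1-Q^m)U^{m-1}Z^2.
\]
Fix $i,j,k$ with $i-k,\ j-k,\ k,\ l\geq0$; no other terms arise. Put
\[
I=Q^{i-k},\qquad J=Q^{j-k},\qquad K=Q^k,\qquad L=Q^l.
\]
There are five contributions to $\xi^i\eta^jU^lZ^{i+j-2k}D^k$. They come from $U$, from $\xi Z$, from $\eta Z$, and from the two terms produced by $\xi\eta D$. They equal the asserted coefficient, divided by $1-Q^M$ and multiplied respectively by
\[
IJK(1-L),\quad JK(1-I),\quad IK(1-J),\quad 1-K,\quad K(1-I)(1-J).
\]
These five quantities add up to $1-IJKL=1-Q^M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We start from \eqref{expand}. Changing $\epsilon_r$ from $0$ to $1$ lowers $u_r$ by one if $g_r$ is even, and lowers $u_{r-1}$ by one if $g_r$ is odd. It has no other effect. If $g_1=|\mu|$ is odd, then $\epsilon_1$ does not affect $u$ at all, and it contributes the factor $1+\rho_1=1+a$.

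Call the positions $r$ with $\mu_r=s$ the block $s$. By the previous paragraph, the variables that affect block $s$ are the $\epsilon_r$ with $N_s<r\leq N_{s-1}$. The corresponding $\rho_r$ are
\[
aQ^m\quad(\alpha_s\leq m<\alpha_{s-1})\qquad\text{and}\qquad abcQ^m\quad(\beta_s\leq m<\beta_{s-1}).
\]
Since the rules of Lemma~\ref{lemStr} are local, we can sum over these variables one block at a time.

Let $s$ be even. Every entry of the block equals $s/2$ minus one of the variables. By \eqref{str1}, the order of these entries does not matter. Suppose that $i_s$ variables of odd index and $j_s$ variables of even index equal $1$. By the $q$-binomial theorem, the total weight of these choices is the factor with index $s$ in \eqref{main}.

Let $s=2v+1$ be odd. The parity of $g_r$ alternates along the block. If $g_r$ is odd, then $u_r=v$. If $g_r$ is even, then $u_r=v+1-\epsilon_r-\epsilon_{r+1}$. The latter happens at the $M_s$ positions $N_s+1,N_s+3,\dots$. Write $U,Z,D$ for the entries $v+1,v,v-1$. By Lemma~\ref{lemStr} in base $Q$, these letters obey the relations of Lemma~\ref{lemOrd}. That lemma, with $\xi=aQ^{\alpha_s}$ and $\eta=abcQ^{\beta_s}$, gives the factor with index $s$ in \eqref{main}. It leaves the block in non-increasing order, with $l_s$ entries $v+1$ and $k_s$ entries $v-1$.

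It remains to sort the whole sequence. The entries of block $s$ lie between $\lfloor s/2\rfloor-1$ and $\lceil s/2\rceil$, and $\lceil s'/2\rceil\leq\lfloor s/2\rfloor$ for $s'<s$. So no entry now exceeds an earlier one by more than $1$. This property is preserved when an adjacent pair $v,v+1$ is interchanged. Hence \eqref{str1} alone sorts the sequence. If $k_1>0$, the sorted sequence ends with $-1$ and the term vanishes. Otherwise we omit the zeros and obtain $\nu$.
\end{proof}

\section{Some implications of the main formula}\label{sec5}

For $\mu=(1^{2N+\varepsilon})$ with $\varepsilon\in\{0,1\}$, we have $M_1=N$, $\alpha_1=\varepsilon$ and $\beta_1=0$. Theorem~\ref{thmMain} becomes
\begin{equation}\label{level1}
\Psi_{(1^{2N+\varepsilon})}=(1+a)^\varepsilon\sum_{i+j+l=N}(aQ^\varepsilon)^i(abc)^jQ^{\binom i2+\binom j2}\qb{N}{i,\ j,\ l}{Q}H_{(1^l)}(ab,Q).
\end{equation}
This is the Ishikawa--Zeng sum \cite{IZ}
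\[
\sum_{k}\qb{N}{k}{Q}(-a;Q)_{N-k+\varepsilon}(-c;Q)_k(ab)^k,
\]
expanded by the $q$-binomial theorem.

Let $P_\mu(i,j,q)$ be the sum of $q^{|\pi|}$ over the $\pi\in L_\mu$ with $i(\pi)=i$ and $j(\pi)=j$. By \eqref{Hgf}, we have $H_{(1^l)}(q,q^2)=(-q;q)_l$. So \eqref{level1} gives
\[
P_{(1^{2N})}(i,j,q)=q^{2i^2-i+2j^2+j}\qb{N}{i,\ j,\ N-i-j}{q^4}(-q^2;q^2)_{N-i-j},
\]
as in \cite[Theorem 2.1]{BU}. Theorem~\ref{thmMain} and Proposition~\ref{propBox} extend this to lecture hall partitions in every box. We record two cases.

\begin{corollary}
Let $s\geq1$. For lecture hall partitions of length $N$ with largest part at most $2sN$,
\[
P_{((2s)^N)}(i,j,q)=q^{2i^2-i+2j^2+j}\qb{\lceil N/2\rceil}{i}{q^4}\qb{\lfloor N/2\rfloor}{j}{q^4}H_{\nu}(q^2,q^4),
\]
where $\nu=(s^{N-i-j},(s-1)^{i+j})$. For lecture hall partitions of length $2N$ with largest part at most $2N(2s+1)$,
\[
P_{((2s+1)^{2N})}(i,j,q)=q^{2i^2-i+2j^2+j}\sum_{k\geq0}q^{4kl}\qb{N}{i-k,\ j-k,\ k,\ l}{q^4}H_{\nu}(q^2,q^4),
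\]
where $l=N-i-j+k$ and $\nu=((s+1)^l,s^{2N-k-l},(s-1)^k)$.
\end{corollary}

Next, put $t=z=1$. Then \eqref{main} expresses $H_\mu(x,p)$ as a combination of the $H_\nu(x^2,p^2)$ with coefficients in $\mathbb Z_{\geq0}[x,p]$. For $\mu=(1^N)$ this is the Berkovich--Warnaar identity for Rogers--Szeg\H{o} polynomials \cite{BW}, in expanded form. Thus that identity extends to the subgroup polynomial of every finite abelian $p$-group. It is simplest when all parts of $\mu$ are even. In that case \eqref{expand} and \eqref{str1} give
\[
H_{(2\kappa_1,\dots,2\kappa_n)}(x,p)=\sum_{\epsilon\in\{0,1\}^n}H_{\mathrm{sort}(\kappa-\epsilon)}(x^2,p^2)\prod_{r=1}^n(xp^{r-1})^{\epsilon_r},
\]
where $\mathrm{sort}$ arranges the entries in non-increasing order.

\section{Further Observations}\label{sec6}

We now allow repeated parts. First we check that the ceilings of Section~\ref{sec2} are the only ones needed.

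\begin{lemma}\label{lemConv}
For every partition $\pi$, the sequence $h_0(\pi),h_1(\pi),\dots$ is non-increasing and convex.
\end{lemma}

\begin{proof}
Let $N\geq1$. Since $\ell_{N+1}(N+1)=\ell_N(N+1)$, we have $h_N=\ell_r(N+1)$ for some $r\leq N$. Then $h_{N-1}\geq\ell_r(N)\geq h_N$, and $h_{N-1}+h_{N+1}\geq\ell_r(N)+\ell_r(N+2)=2h_N$.
\end{proof}

So the shadows of any partition satisfy $h_{m-1}(\pi)=h+\mu_m+\mu_{m+1}+\cdots$ for some $h\geq0$ and some partition $\mu$. Only finitely many such sequences lie under a given one. By M\"obius inversion, the series $F^R_{\mu,h}$ therefore determine the joint distribution of $\omega_\pi$ and all the shadows. The next theorem, together with Theorem~\ref{thmMain}, evaluates these series.

\begin{theorem}\label{thmFlat}
Let $\mu\cup(1^h)$ denote $\mu$ with $h$ further parts equal to $1$. Then
\[
F^R_{\mu,h}=\Psi_{\mu\cup(1^h)}\prod_{r\in R,\ r\leq h}\frac1{1-(tz)^{\bar r}p^r}.
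\]
\end{theorem}

\begin{proof}
For empty $\mu$, the conditions on the sight lines reduce to $\lambda_1\leq h$. Removing two parts equal to $r$ divides the weight by $(tz)^{\bar r}p^r$, because the other indices keep their parities. After all such pairs are removed, a partition into distinct parts $\leq h$ remains. This standard argument \cite{Boulet,BU} settles the empty case.

The product in the theorem is free of $x$ and symmetric in $t$ and $z$. Hence both sides satisfy \eqref{rec} with the same $g_1=h+|\mu|$. Induction on the number of parts of $\mu$ finishes the proof.
\end{proof}

Leaving the first $N$ shadows unrestricted has a simple effect.

\begin{theorem}\label{thmShift}
Let $N\geq0$, and let $g_m=h+\mu_m+\mu_{m+1}+\cdots$. Consider the partitions in which only members of $R$ may be repeated and $h_{N+m-1}(\pi)\leq g_m$ for all $m\geq1$. The sum of their weights $\omega_\pi$ is
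\begin{equation}\label{shift}
\bigl(\sigma^NF^R_{\mu,h}\bigr)\prod_{r=1}^N\frac{1+\rho_r}{1-abQ^{r-1}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $s>\mu_1$, and put $G_k:=F^R_{(s^k,\mu),h}$. For a fixed $\pi$, the bounds that define $G_N$ impose nothing on $h_0,\dots,h_{N-1}$ once $s\geq\lambda_1$. So the required sum is the coefficientwise limit of $G_N$ in $\mathbb Z[t,z][[x,p]]$ as $s\to\infty$.

In the recurrence \eqref{rec} for $G_k$, the degree of $f$ in $x$ is at most $h+|\mu|+(k-1)s$. The exponent in the last term is $h+|\mu|+ks+1$, so that term is divisible by $x^{s+1}$. Therefore
\[
G_k\equiv\frac{1+\rho_1}{1-x^2}\,\sigma G_{k-1}\pmod{x^{s+1}}.
\]
Iterating this and letting $s\to\infty$ gives \eqref{shift}.
\end{proof}

For empty $\mu$, Lemma~\ref{lemConv} shows that the condition in Theorem~\ref{thmShift} is just $h_N(\pi)\leq h$. So a generating function for bounded largest part, such as \eqref{level1}, yields one for bounded $h_N$. Two choices of $R$ lead to products.

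\begin{theorem}\label{thmProd}
Let $N\geq0$. Summing over the partitions with no repeated odd part, we have
\begin{equation}\label{prod1}
\sum_\pi\omega_\pi\,y^{\lceil h_N(\pi)/2\rceil}=\frac1{(yQ;Q)_\infty}\prod_{r=1}^N\frac{1+\rho_r}{1-abQ^{r-1}}\prod_{r>N}\frac{1+y\rho_r}{1-yabQ^{r-1}}.
\end{equation}
Summing over all partitions, we have
\begin{equation}\label{prod2}
\sum_\pi x^{\gamma(\pi)}p^{e(\pi)}y^{h_N(\pi)}=\frac1{(x;p)_N\,(yxp^N,yp;p)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Euler's expansion $1/(y;p)_\infty=\sum_ky^k/(p;p)_k$ gives
\begin{equation}\label{RSgf}
\sum_{l\geq0}\frac{y^lH_{(1^l)}(x,p)}{(p;p)_l}=\frac1{(y,xy;p)_\infty}.
\end{equation}
Let $R$ be the set of even positive integers. Theorem~\ref{thmFlat} gives $F^R_{\emptyset,2m}=\Psi_{(1^{2m})}/(Q;Q)_m$. We insert \eqref{level1}, and use \eqref{RSgf} together with Euler's expansion $(-y;Q)_\infty=\sum_ky^kQ^{\binom k2}/(Q;Q)_k$. As in \cite[Section 5]{BU}, this gives
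\[
\sum_{m\geq0}y^mF^R_{\emptyset,2m}=\frac{(-ay,-abcy;Q)_\infty}{(y,aby;Q)_\infty}=\frac1{(y;Q)_\infty}\prod_{r\geq1}\frac{1+y\rho_r}{1-yabQ^{r-1}}.
\]
Now apply Theorem~\ref{thmShift}. The substitution $\sigma^N$ shifts $r$ by $N$ in the last product. Multiplication by $1-y$ changes the condition $h_N\leq2m$ into $\lceil h_N/2\rceil=m$. This proves \eqref{prod1}.

For \eqref{prod2}, let $R$ be the set of all positive integers and put $t=z=1$. Then $F^R_{\emptyset,h}=H_{(1^h)}(x,p)/(p;p)_h$. We sum over $h$ by \eqref{RSgf}, apply Theorem~\ref{thmShift}, and again multiply by $1-y$.
\end{proof}

Put $(x,p)=(q,q^2)$ in \eqref{prod1}. Then $\rho_r$ equals $tq^{2r-1}$ or $zq^{2r-1}$, according as $2r-1$ is $1$ or $3$ modulo $4$. Also $abQ^{r-1}=q^{4r-2}$ and $Q=q^4$. Comparing the coefficients of $t^iz^jy^mq^n$ proves Theorem~\ref{thmPod}.

Similarly, replace $(x,p)$ by $(xq,q^2)$ in \eqref{prod2}. This gives an extension of the lecture hall theorem to all partitions.

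\begin{theorem}\label{thmAll}
Let $N,k,m,n$ be non-negative integers. The number of partitions of $n$ with alternating sum $k$ and $h_N=m$ equals the number of partitions of $n$ with $k$ odd parts and exactly $m$ parts outside $\{1,3,\dots,2N-1\}$.
\end{theorem}

The case $m=0$ is the theorem of Bousquet-M\'elou and Eriksson \cite{BME}, and the case $N=0$ is conjugation. As $N\to\infty$ we obtain, after summing over $k$, the theorem of Andrews and Deutsch that the largest repeated part is distributed like the number of even parts. See \cite{AG} for that theorem and a refinement.

\section{Outlook}

Three questions are left open. First, Theorem~\ref{thmGroup} suggests a decomposition of the set of subgroups into cells of size $p^{e(\pi)}$, one for each $\pi\in L_\mu$. Our proof compares two recurrences and does not construct the cells. We do not know what $i(\pi)$ and $j(\pi)$ mean for subgroups.

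Second, our formulas do not keep track of the number of parts. This statistic is included in \cite{WZ} for unbounded lecture hall partitions, and in special cases in \cite[Section 7]{BU}. It would be of interest to add it to Theorem~\ref{thmMain}.

Third, Theorem~\ref{thmProd} gives a product for each single shadow. We do not know which combinations of several shadows also have product generating functions.

\end{document}
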